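# Non-uniqueness of Leray–Hopf solutions on the hyperbolic plane from one 2×2 matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Czubak proved that Leray–Hopf solutions of the Navier–Stokes equations on $\mathbb H^2(-a^2)$ are not unique. We give a half-page proof. The initial velocity is $dx$, where $x$ is a Euclidean coordinate on the Poincaré disk, and every property needed is read off from the matrix of $\nabla dx$. Two short complements recover all the initial data of the original proof, show that the energy equality does not restore uniqueness, and remove the pinching condition from the variable-curvature theorem of Chan and Czubak.

## 1. Introduction

### The theorem

On a complete Riemannian surface $M$, identify vector fields with 1-forms. The Navier–Stokes equations are

$$
\partial_tu-\Delta u+\nabla_uu-2\operatorname{Ric}(u)+dp=0,\qquad d^*u=0, \tag{NS}
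$$

where $-\Delta=dd^*+d^*d$. On the hyperbolic plane $\mathbb H^2(-a^2)$ of curvature $-a^2$, we have $\operatorname{Ric}(u)=-a^2u$. We write $\operatorname{Def}u$ for the symmetric part of $\nabla u$, and $\|\cdot\|$ for the norm of $L^2(M)$.

A *smooth Leray–Hopf solution* with initial datum $u_0$ is a smooth solution of (NS) on $[0,\infty)\times M$ such that $u(0)=u_0$,

$$
u\in C([0,\infty);L^2)\cap L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1), \tag{S}
$$

and

$$
\|u(t)\|^2+4\int_s^t\|\operatorname{Def}u(\tau)\|^2\,d\tau\le\|u(s)\|^2\qquad(0\le s\le t). \tag{E}
$$

Being classical, such a solution satisfies the weak formulation against compactly supported divergence-free test forms. It is therefore a Leray–Hopf solution in the sense of [2]. The 2010 preprint of [2] asks for (E) only with $s=0$ and with 2 in place of 4. The restatement in [3] has the constant 4. Our condition implies both versions.

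**Theorem (Chan–Czubak [2, Theorem 1.2]).** *For every $a>0$, Leray–Hopf solutions of (NS) on $\mathbb H^2(-a^2)$ are not unique.*

### Previous proofs

The known proofs use potential flows $u=\psi(t)\,dF$ with $F$ harmonic, an ansatz that goes back at least to Serrin [9]. So does ours. There are three tasks: produce $F$, show that $dF\in L^2$ (finite energy), and show that $\nabla dF\in L^2$ (finite dissipation).

The original proof [2] obtains $F$ from the Anderson–Sullivan solution of the Dirichlet problem at infinity. Finite energy comes from barrier functions and Yau's gradient estimate. Finite dissipation, the hardest step, comes from Bochner's formula, a covering lemma and an $L^1$ bound on $\nabla|\nabla F|^2$.

The simplest earlier route known to me is the one described in [3, §1.3], which combines two improvements.

* Khesin and Misiołek [7] solve the Euclidean Dirichlet problem on the disk. They deduce finite energy from a Schauder estimate and conformal invariance. (This approach is also credited to M. Taylor in [3].) They rely on [2] for the dissipation.
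* Struwe observed, as reported in [3], that an integration by parts can replace the $L^1$ bound. Finite dissipation for every harmonic $F$ with $dF\in L^2$ is proved in [3]. See also [5] for a treatment by Bochner's formula and cut-off functions.

### What is new

We take $F=x$ in the disk model, which turns all three tasks into identities.

| Task | Simplest earlier route | This paper |
|---|---|---|
| Produce $F$ | Dirichlet problem | $F=x$ |
| Finite energy | Elliptic estimate and conformal invariance | Area of the unit disk |
| Finite dissipation | Bochner's formula, cut-offs, passage to a limit | $\lvert\nabla dx\rvert^2=2a^2r^2\lvert dx\rvert^2$ pointwise |

The proof uses no existence theorem, elliptic estimate, Bochner formula or limiting argument. The idea of working in the disk is taken from [7]. The Christoffel symbols of the disk are classical, and are used for other Sobolev estimates in [4, §2.2] and [8, §3]. The contribution is to notice that, for this datum, they give the entire proof.

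Section 2 is the complete proof of the Chan–Czubak theorem. Sections 3 and 4 are not needed for it. They prove two strengthenings that, to my knowledge, have not been recorded: non-uniqueness under the energy *equality*, and [2, Theorem 1.6] without its pinching hypothesis.

## 2. The proof

Realize $\mathbb H^2(-a^2)$ as the disk $\mathbb D=\{r^2=x^2+y^2<1\}$ with

$$
g=\frac{dx^2+dy^2}{\lambda^2},\qquad dV=\frac{dx\,dy}{\lambda^2},\qquad \lambda=\frac a2(1-r^2).
$$

**Theorem 1.** *Let $a>0$. For every $c\ge2a^2$, the pair*

$$
u=e^{-ct}\,dx,\qquad p=(c-2a^2)\,e^{-ct}x-\tfrac12e^{-2ct}\lambda^2
$$

*is a smooth Leray–Hopf solution on $\mathbb H^2(-a^2)$. These solutions are pairwise distinct and all have the initial datum $dx$.*

*Proof.* Put $\omega=dx$. The Christoffel symbols of $g$ are

$$
\Gamma^k_{ij}=-\lambda^{-1}\big(\delta_{ik}\,\partial_j\lambda+\delta_{jk}\,\partial_i\lambda-\delta_{ij}\,\partial_k\lambda\big).
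$$

Since $\omega$ has constant coefficients, $(\nabla\omega)_{ij}=-\Gamma^1_{ij}$. That is,

$$
\nabla\omega=\frac1\lambda\begin{pmatrix}\lambda_x&\lambda_y\\ \lambda_y&-\lambda_x\end{pmatrix}. \tag{1}
$$

*The equation.* The matrix is trace-free, so $d^*\omega=0$. As $d\omega=0$ too, we have $\Delta\omega=0$. The vector field dual to $\omega$ is $\lambda^2\partial_x$, so the first row of (1) gives $\nabla_\omega\omega=\lambda\,d\lambda$. Hence $d^*u=0$ and

$$
\partial_tu-\Delta u+\nabla_uu+2a^2u=(2a^2-c)\,e^{-ct}dx+e^{-2ct}\lambda\,d\lambda=-dp .
$$

*The energy.* The matrix is symmetric, so $\operatorname{Def}\omega=\nabla\omega$. Since $g^{ij}=\lambda^2\delta^{ij}$,

$$
|\omega|^2\,dV=dx\,dy,\qquad |\nabla\omega|^2\,dV=2(\lambda_x^2+\lambda_y^2)\,dx\,dy. \tag{2}
$$

Here $\lambda_x^2+\lambda_y^2=a^2r^2$. Integrating over $\mathbb D$ gives $\|\omega\|^2=\pi$ and $\|\nabla\omega\|^2=\pi a^2$. Thus $u=e^{-ct}\omega$ satisfies (S), and

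$$
\frac d{dt}\|u\|^2+4\|\operatorname{Def}u\|^2=2\pi(2a^2-c)\,e^{-2ct}\le0 .
$$

Integrating in time gives (E). Finally, $u(0)=dx$ for every $c$, while $\|u(t)\|^2=\pi e^{-2ct}$ determines $c$ at any $t>0$. ∎

## 3. All harmonic data, and the energy equality

The statement in [2] requires only one initial datum. Its proof handles $u_0=dF$ for every nonconstant harmonic $F$ with $C^1$ boundary values $\phi$. We now recover all these data by direct computation.

Harmonic functions for $g$ are Euclidean harmonic functions, because $\Delta F=\lambda^2(F_{xx}+F_{yy})$. Also $|dF|^2dV=(F_x^2+F_y^2)\,dx\,dy$. So the data of [2] satisfy

$$
\|dF\|^2=2\pi\sum_{n\in\mathbb Z}|n|\,|\hat\phi(n)|^2\le\int_0^{2\pi}|\phi'|^2\,d\theta<\infty,
$$

and are covered by the next theorem.

**Theorem 2.** *Let $F$ be a nonconstant harmonic function on $\mathbb H^2(-a^2)$ with $dF\in L^2$. Write $F=\operatorname{Re}f$, with $f$ holomorphic in $z=x+iy\in\mathbb D$. For every complex $c$ with $\operatorname{Re}c\ge2a^2$,*

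$$
u=d\operatorname{Re}(e^{-ct}f)
$$

*is a smooth Leray–Hopf solution with initial datum $dF$. These solutions are pairwise distinct. All those with $\operatorname{Re}c=2a^2$ satisfy (E) with equality.*

*Proof.* Write $h=f'=\sum_{n\ge0}h_nz^n$, so that $dF=\operatorname{Re}(h\,dz)$. The Christoffel symbols above give the complex form of (1):

$$
\nabla dz=\frac{\lambda_x-i\lambda_y}{\lambda}\,dz\otimes dz=-\frac{a\bar z}{\lambda}\,dz\otimes dz .
$$

Hence $\nabla dF=\operatorname{Re}(q\,dz\otimes dz)$ with $q=h'-a\bar zh/\lambda$, and

$$
|dF|^2dV=|h|^2\,dx\,dy,\qquad |\nabla dF|^2dV=2|\lambda q|^2\,dx\,dy .
$$

In polar coordinates,

$$
\lambda q=\frac a2\sum_{n\ge0}h_n\big(nr^{n-1}-(n+2)r^{n+1}\big)e^{i(n-1)\theta}.
$$

For every $n\ge0$,

$$
\int_0^1\big(nr^{n-1}-(n+2)r^{n+1}\big)^2r\,dr=\frac n2-\frac{n(n+2)}{n+1}+\frac{n+2}2=\frac1{n+1}.
$$

Parseval's identity on each circle, integrated in $r$, therefore gives

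$$
\|\nabla dF\|^2=\pi a^2\sum_{n\ge0}\frac{|h_n|^2}{n+1}=a^2\|dF\|^2. \tag{3}
$$

For $C^1$ boundary values, this is the identity obtained in Sections 3–5 of [2].

Now let $G=\operatorname{Re}(e^{-ct}f)$ and $u=dG$. At each time $G$ is harmonic, so $d^*u=0$ and $\Delta u=0$. The Hessian $\nabla u$ is symmetric, so $\operatorname{Def}u=\nabla u$ and $\nabla_uu=\frac12d|u|^2$. Thus (NS) holds with

$$
p=-\partial_tG-2a^2G-\tfrac12|u|^2 .
$$

Applying (3) to complex multiples of $f$ gives

$$
\|u(t)\|=e^{-t\operatorname{Re}c}\|dF\|,\qquad \|\nabla u(t)\|=a\|u(t)\|,\qquad \|u(t)-u(s)\|=|e^{-ct}-e^{-cs}|\,\|dF\|.
$$

These imply (S), and also

$$
\frac d{dt}\|u\|^2+4\|\operatorname{Def}u\|^2=2(2a^2-\operatorname{Re}c)\,\|u\|^2 .
$$

This proves (E), with equality when $\operatorname{Re}c=2a^2$. Finally, $\partial_tu(0)=-\operatorname{Re}(ch\,dz)$ determines $c$, because $h\not\equiv0$. ∎

For example, the flows

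$$
u=e^{-2a^2t}\big(\cos(\beta t)\,dx+\sin(\beta t)\,dy\big),\qquad\beta\in\mathbb R,
$$

all start from $dx$ and all satisfy the energy equality. This is consistent with the uniqueness theorem of [3]. That theorem uses a stronger formulation, which also tests the equation against $L^2$ harmonic forms and selects $\beta=0$.

## 4. Variable curvature without the pinching condition

The *modified* Navier–Stokes equations of [2] are (NS) without the Ricci term. Their Leray–Hopf solutions are again defined by (S) and (E). The next result was proved in [2, Theorem 1.6] under the additional hypothesis $b<2a$.

**Theorem 3.** *Let $0<a\le b$, and let $M$ be a complete, simply connected surface with curvature $-b^2\le K\le-a^2$. Then the modified equations on $M$ have infinitely many smooth Leray–Hopf solutions with the same initial datum.*

For this theorem only, we use the uniformization theorem [6, §27], together with the existence of isothermal coordinates, in the following form. *A noncompact, simply connected Riemannian surface is isometric to $\mathbb C$ or $\mathbb D$ with a metric $\lambda^{-2}(dx^2+dy^2)$, for some smooth $\lambda>0$.* The curvature of such a metric is

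$$
K=\Delta\log\lambda=\lambda^2\Delta_0\log\lambda,\qquad\Delta_0=\partial_x^2+\partial_y^2. \tag{4}
$$

*Proof.* By the Cartan–Hadamard theorem $M$ is noncompact, so uniformization applies.

*Step 1: the model is $\mathbb D$.* This is Ahlfors's argument [1]. Suppose the model is $\mathbb C$. On $\{r<R\}$ put $\mu=a(R^2-r^2)/(2R)$, which satisfies $\mu^2\Delta_0\log\mu=-a^2$. The function $\log(\lambda/\mu)$ tends to $+\infty$ as $r\to R$, so it attains its minimum inside. At that point

$$
0\le\Delta_0\log(\lambda/\mu)\le a^2(\mu^{-2}-\lambda^{-2}).
$$

Thus $\lambda/\mu\ge1$ at the minimum, and hence throughout $\{r<R\}$. This gives $\lambda(0)\ge aR/2$ for every $R$, which is impossible.

*Step 2: the solutions.* Formulas (1) and (2), and the identities $d^*\omega=0$, $\Delta\omega=0$ and $\nabla_\omega\omega=\lambda\,d\lambda$ for $\omega=dx$, hold for any conformal factor $\lambda$. So

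$$
u=e^{-ct}dx,\qquad p=ce^{-ct}x-\tfrac12e^{-2ct}\lambda^2
$$

solves the modified equations. Moreover $\|dx\|^2=\int_M\lambda^2\,dV=\pi$ and $\|\nabla dx\|^2=2\|d\lambda\|^2$.

*Step 3: the dissipation.* We use a standard cut-off argument, in the spirit of Struwe's remark. Let $\rho$ be the distance from a fixed point, and let $\chi_R=\max(0,1-\rho/R)$. This function is Lipschitz with $|d\chi_R|\le1/R$, and it has compact support because $M$ is complete. Put $X_R=\|\chi_R\,d\lambda\|<\infty$. Multiply (4) by $-\chi_R^2\lambda^2$, integrate by parts, and apply the Cauchy–Schwarz inequality:

$$
\pi b^2\ge-\int_MK\chi_R^2\lambda^2\,dV
=2X_R^2+2\int_M\chi_R\lambda\,\langle d\chi_R,d\lambda\rangle\,dV
\ge2X_R^2-\frac{2\sqrt\pi}{R}X_R .
$$

Hence $X_R\le b\sqrt{\pi/2}+\sqrt\pi/R$. As $R\to\infty$, $\chi_R$ increases to 1, so monotone convergence gives

$$
\|\operatorname{Def}dx\|^2=\|\nabla dx\|^2=2\|d\lambda\|^2\le\pi b^2 .
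$$

As in Theorem 1, $u=e^{-ct}dx$ now satisfies (S) and (E) for every $c\ge2b^2$. These solutions are distinct and share the initial datum $dx$. ∎
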